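\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\def\Crt{\mathrm{Crt}}\def\Sym{\mathrm{Sym}}\def\tr{\operatorname{tr}}
\def\cH{\mathcal H}\def\cV{\mathcal V}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cB{\mathcal B}\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cY{\mathcal Y}\def\cT{\mathcal T}
\def\bu{\boldsymbol u}\def\bv{\boldsymbol v}\def\bw{\boldsymbol w}\def\bx{\boldsymbol x}
\def\by{\boldsymbol y}\def\bz{\boldsymbol z}\def\bg{\boldsymbol g}\def\be{\boldsymbol e}
\def\bb{\boldsymbol b}\def\bs{\boldsymbol\sigma}\def\bd{\boldsymbol\delta}\def\bt{\boldsymbol\tau}
\def\bB{\boldsymbol B}\def\bT{\boldsymbol T}\def\bGa{\boldsymbol\Gamma}\def\sT{\mathsf T}

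\begin{document}
\title{The typical landscape of the spiked tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the likelihood function for a rank-one tensor of order $k\ge3$ observed in Gaussian noise. Ben Arous, Mei, Montanari and Nica computed the expected number of its critical points and left the typical number open. We determine the exponential growth rate of the typical number for every $k$, every signal-to-noise ratio, every correlation with the signal, and every value of the objective at which local maxima can occur. The rate is given by an explicit replica symmetric formula, which confirms in this range the ansatz of Ros, Ben Arous, Biroli and Cammarota. A $3\times3$ matrix decides whether local maxima have the same rate. At any nonzero correlation, an exponentially large expectation overestimates the typical number by an exponential factor.
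\end{abstract}

\section{Introduction}

The roughness of a random objective is commonly measured by its number of critical points. In high dimension this number is nearly always studied through its mean, which the Kac--Rice formula turns into a random matrix integral. The count is exponentially large, however, and its mean can be carried by samples that are never observed. In this paper we compute the count for a typical sample of the spiked tensor model \cite{RM}.

In this model one observes
\[
\boldsymbol Y=\lambda\bu^{\otimes k}+\frac1{\sqrt{2n}}\boldsymbol W ,
\]
where $k\ge3$, $\lambda\ge 0$, $\bu\in\mathbb S^{n-1}$, and $\boldsymbol W$ is the average over the $k!$ permutations of the indices of a tensor with i.i.d.\ standard Gaussian entries. Maximum likelihood estimation of $\bu$ maximizes
\[
f(\bs)=\<\boldsymbol Y,\bs^{\otimes k}\>,\qquad \bs\in\mathbb S^{n-1}.
\]
Ben Arous, Mei, Montanari and Nica \cite{BMMN} showed that the expected number of critical points with $\<\bs,\bu\>\approx m$ and $f(\bs)\approx x$ is $\exp\{nS_\star(m,x)+o(n)\}$, and found a similar formula for local maxima. The latter shows that local maxima only occur at or above the threshold
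\[
x_\infty=\sqrt{2(k-1)/k}.
\]
They asked for the typical numbers. Ros, Ben Arous, Biroli and Cammarota \cite{RBBC} predicted these by the replica method. To our knowledge the typical growth rate, where positive, was known rigorously only at $\lambda=0$.

Our results give the following picture. Throughout the range $|x|\ge x_\infty$, the typical number of critical points grows at an explicit rate $\Sigma(m,x)$, found by solving one algebraic equation. If $m\ne0$ and $\Sigma>0$, then $\Sigma<S_\star$. Local maxima have the same rate $\Sigma$ when an explicit number $\vartheta(m,x)$ is less than one, and are exponentially rarer when it exceeds one. For large $\lambda$, a typical landscape has exponentially many local maxima at correlations of order $\lambda^{-1/(k-2)}$. The width of the band of uninformative maxima found in \cite{BMMN} is therefore attained, up to a constant.

Two questions are not settled here. For the saddles with $|x|<x_\infty$, whose index is proportional to $n$, we only show that the mean is atypical. For local maxima with $\vartheta\ge1$ we do not find the exact rate.

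Section \ref{sec:main} states the results and outlines the proofs. Section \ref{sec:related} discusses earlier work. The proofs are in Section \ref{sec:proofs}, with the deterministic parts deferred to two appendices.

\section{Main results}\label{sec:main}

For Borel sets $M\subset[-1,1]$ and $E\subset\R$, let $\Crt_{n,\star}(M,E)$ be the number of critical points of $f$ with $\<\bs,\bu\>\in M$ and $f(\bs)\in E$. Let $\Crt_{n,0}(M,E)$ be the number of local maxima among them. We write $\Crt_{n,\cdot}(m,x;\rho)$ when $M$ and $E$ are the intervals of radius $\rho$ around $m$ and $x$. The parameters $k,\lambda$ are fixed, and ``w.h.p.'' means with probability tending to one as $n\to\infty$. Put
\[
h=\sqrt2\,k\lambda m^{k-1},\qquad \mu=\sqrt2\,kx,\qquad t=\frac{\mu}{\sqrt{k(k-1)}}=\frac{2x}{x_\infty}.
\]
For $|x|\ge x_\infty$, let $\chi$ be the root of $\mu=\chi^{-1}+k(k-1)\chi$ of smaller modulus. Let $\Phi$ be the logarithmic potential of the semicircle law on $[-2,2]$. Thus $\Phi(t)=t^2/4-1/2$ for $|t|\le2$, and $\Phi(\varsigma+1/\varsigma)=\varsigma^2/2-\log|\varsigma|$ for $0<|\varsigma|\le1$. In this notation the exponent of \cite{BMMN} is
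\[
S_\star(m,x)=\Phi(t)+\frac12+\frac12\log\big((k-1)(1-m^2)\big)-\frac{h^2(1-m^2)}{2k}-\frac{(\mu-hm)^2}{2k^2}.
\]

\subsection{Complexity of critical points}

Let $\xi(q)=q^k$. For $q\in[0,1)$ put
\[
a=1-q,\qquad \Delta_j=\xi^{(j)}(1)-\xi^{(j)}(q),\qquad \kappa=a\xi''(q)/\Delta_1 .
\]
Derivatives of $\xi$ written without an argument are evaluated at $q$. Let $(\alpha,\gamma)$ solve
\begin{equation}\label{eq:lin}
\Delta_0\alpha+\Delta_1\gamma=(\mu-hm)/k,\qquad \Delta_1\alpha+\Delta_2\gamma=\mu .
\end{equation}
This system is regular, because $\Delta_1^2-\Delta_0\Delta_2=k[(1-q^{k-1})^2+(k-1)q^{k-2}a^2]$. Define
\begin{align*}
F_0(q)&=\Phi(t)+\frac12+\frac12\log\frac{a\xi''(1)}{\Delta_1},\\
F(q)&=F_0(q)+\frac{q-m^2}{2a}-\frac{\xi'+h^2}{2\Delta_1}-\frac12\big(\Delta_0\alpha^2+2\Delta_1\alpha\gamma+\Delta_2\gamma^2\big).
\end{align*}
The derivative $F'$ is a nonzero rational function, and $F'(q)=0$ reads
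\begin{equation}\label{eq:saddle}
\frac{q-m^2}{a^2}=\alpha^2\xi'+2\alpha\gamma\xi''+\gamma^2\xi'''+\frac{\xi''(\xi'+h^2)}{\Delta_1^2}.
\end{equation}
Call $q\in[0,1)$ \emph{admissible} if it solves \eqref{eq:saddle} and $\gamma^2\Delta_1^2\le q(\xi'+h^2)$. We define
\[
\Sigma(m,x)=\max\{F(q):\ q\text{ admissible}\},\qquad \Sigma^+=\max(\Sigma,0),
\]
with $\Sigma=-\infty$ if $|m|=1$ or if no $q$ is admissible. Finally, call $(m,x)$ \emph{good} if $m=\chi h$ and $k\chi^2=1-m^2$. These isolated points are the locations, found in \cite{BMMN}, of the critical points close to the signal. At them $S_\star=0$.

\begin{theorem}\label{thm:crit}
Let $k\ge3$, $\lambda\ge0$, and let $M\subset[-1,1]$ and $E\subset\{x:|x|\ge x_\infty\}$ be nonempty Borel sets.
\begin{enumerate}
\item[(a)] For every $\eps>0$, w.h.p.,
\[
\sup_{M^o\times E^o}\Sigma^+-\eps\le\frac1n\log\big(1+\Crt_{n,\star}(M,E)\big)\le\sup_{\overline M\times\overline E}\Sigma^++\eps .
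\]
The function $\Sigma^+$ is continuous, so the two suprema agree for nondegenerate intervals.
\item[(b)] Suppose that $\overline M\times\overline E$ contains no good point, and that $\Sigma<0$ and $|x|>x_\infty$ on it. Then $\Crt_{n,\star}(M,E)=0$ w.h.p.
\end{enumerate}
\end{theorem}

\subsection{Complexity of local maxima}

Let $x>x_\infty$ and $\theta=\sqrt2\,k(k-1)\lambda m^{k-2}$. For admissible $q$ with $F(q)>0$, put
\begin{gather*}
\bGa=\begin{pmatrix}1&h&m\\h&\xi'+h^2&-\gamma\Delta_1\\m&-\gamma\Delta_1&q\end{pmatrix},\qquad
\bT=\begin{pmatrix}1&0&0\\0&1&-\chi\xi''\\0&\chi\kappa&1-\chi a(\alpha\xi''+\gamma\xi''')\end{pmatrix},\\
\bB=\begin{pmatrix}\theta&0&0\\0&0&-\Delta_2/\Delta_1\\0&-\Delta_2/\Delta_1&\ \chi\big(\xi'''(1)-\Delta_2^2/\Delta_1\big)+\alpha\Delta_2+\gamma\Delta_3-(k-2)\mu\end{pmatrix}.
\end{gather*}
We will see that $\bGa\succeq0$ and that $\bT$ is invertible. Let $\vartheta(m,x)$ be the largest eigenvalue of $\chi\bB\bT^{-1}\bGa\bT^{-\sT}$ at the admissible $q$ that attains $\Sigma(m,x)$. If several $q$ attain it, take the smallest of these eigenvalues.

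\begin{theorem}\label{thm:max}
Let $x>x_\infty$ and $\Sigma(m,x)>0$.
\begin{enumerate}
\item[(a)] If $\vartheta(m,x)<1$, then for every $\eps>0$ and all small $\rho>0$, w.h.p.,
\[
\Big|\frac1n\log\Crt_{n,0}(m,x;\rho)-\Sigma(m,x)\Big|\le\eps .
\]
\item[(b)] If $\vartheta(m,x)>1$, there are $\eps,\rho>0$ such that $\Crt_{n,0}(m,x;\rho)\le e^{n(\Sigma(m,x)-\eps)}$ w.h.p.
\end{enumerate}
\end{theorem}

\subsection{Evaluating the complexity function}

At $m=0$ the point $q=0$ is admissible and $F(0)=S_\star(0,x)$. This is the only correlation at which a positive annealed exponent is correct.

\begin{proposition}\label{prop:eval}
(a) Let $m\neq0$ and $x\in\R$ satisfy $S_\star(m,x)>0$. There are $\eps,\rho>0$ such that $\Crt_{n,\star}(m,x;\rho)\le e^{n(S_\star(m,x)-\eps)}$ w.h.p.

(b) Fix $x>x_\infty$ with $S_\star(0,x)>0$. Let $m\to0$ and let $\lambda$ vary so that $\theta\to\theta_0\in\R$. Then $\Sigma(m,x)\to S_\star(0,x)$ and $\vartheta(m,x)\to\max(\chi\theta_0,0)$.
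\end{proposition}

By (b), both cases of Theorem \ref{thm:max} occur. For large $\lambda$ the transition between them takes place at $m^{k-2}\sim(\sqrt2\,k(k-1)\chi\lambda)^{-1}$.

\subsection{Proof ideas}

The mean is inflated by noise that is atypical in the direction $\bu$, and in the directions obtained from $\bu$ by repeatedly taking gradients. We condition on the noise in all these directions. As $n\to\infty$ they span a Hilbert space on which the noise is a deterministic polynomial. The conditional Kac--Rice exponent is a function $\Psi(\bz)$ of the projection $\bz$ of $\bs$ on this space, and $\Sigma$ is its supremum.

The main task is to show that no further correction is needed. We plant an approximate critical point and consider the cluster of solutions around it. Gaussian integration by parts shows that the parameters of this cluster obey two conservation laws. These laws define a curve of possible clusters, along which the derivative of the complexity is a negative multiple of a stability parameter $\cP$. We prove that $\cP>0$ whenever the complexity is nonnegative and $|x|\ge x_\infty$. Hence no cluster is larger than the conditional mean. Gaussian isoperimetry then produces exact critical points w.h.p.

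\section{Related literature}\label{sec:related}

For $\lambda=0$, the mean complexity was computed by Auffinger, Ben Arous and \v Cern\'y \cite{ABC}. Subag \cite{S17} proved concentration around the mean beyond the threshold. Subag and Zeitouni \cite{SZ} extended this to all energies when $k\ge32$. For mixed models, Belius and Schmidt \cite{BS} matched two moments at a given radial derivative, and Huang and Sellke \cite{HS} used a truncated second moment at the ground state of one-step models. See \cite{S26} for a survey. In these results the typical and expected exponents coincide.

For $\lambda>0$, the first moment computation of \cite{BMMN} was sharpened in \cite{ABL} and extended to several spikes in \cite{Pic}. The value of the global maximum is studied in \cite{JLM}. The closest work is \cite{RBBC}, which introduced the replicated Kac--Rice method, evaluated it non-rigorously under a replica symmetric ansatz, and studied the isolated eigenvalue of the Hessian. That ansatz leads to the function $F$, so the prediction is due to those authors.

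Several of our tools have precedents. Conditioning on an iteration before taking moments is due to Bolthausen \cite{Bol}. Belius \cite{Bel} used successive gradients and a pigeonhole argument to bound free energies. Bands with many orthogonal replicas come from Subag \cite{S24}. We also use planting \cite{AC}, decorrelation by a Gaussian observation \cite{EM}, and Frieze's idea of boosting a small probability by concentration \cite{Fri}. The condition $\cP>0$ is an analogue of Plefka's condition \cite{Ple}.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:defs} sets up the notation, and Section \ref{sec:lemmas} states the preliminary lemmas. The theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\subsection{Definitions and notations}\label{sec:defs}

The proofs do not use the sign of $\lambda$, and $\Sigma$ is unchanged by $(h,\mu)\mapsto(-h,-\mu)$. Replacing $f$ by $-f$, we may assume $x\ge0$.

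We identify a symmetric tensor with a homogeneous polynomial. Its Euclidean norm $\|\cdot\|_F$ bounds its supremum norm $\|\cdot\|_\infty$ on the unit ball, which in turn bounds all its derivatives there up to a constant. Write $\sqrt2f=H+\sqrt2\lambda\<\bu,\cdot\>^k$, so that $\sqrt n\,H$ is a standard Gaussian vector in $\Sym^k\R^n$. By a net argument, $\P(\|H\|_\infty>C+s)\le e^{-cns^2}$. The same holds for centered Gaussian tensors of smaller covariance. By homogeneity, $\bs$ is critical with value $x$ if and only if
\begin{equation}\label{eq:critical}
\nabla H(\bs)+h\bu=\mu\bs,\qquad m=\<\bs,\bu\>.
\end{equation}
``The Hessian'' means the Riemannian Hessian of $\sqrt2 f$.

\paragraph{Splitting along a subspace.}
Given a subspace $V$, write $\bs=\bz+\bd$ with $\bz\in V$, $\bd\perp V$ and $q=|\bz|^2$. Split $H=H_V+X$, where $X=\Pi H$ collects the terms of degree at least two in $\bd$. Then
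\begin{equation}\label{eq:cov}
n\,\E X(\bs)X(\bs')=\xi(\<\bs,\bs'\>)-\xi(\<\bz,\bz'\>)-\xi'(\<\bz,\bz'\>)\<\bd,\bd'\>.
\end{equation}
Let $A_{\bs}$ be the linear map $X\mapsto\nabla X(\bs)$, so that $\nabla X(\bs)$ has covariance $C_{\bs}/n$ with $C_{\bs}=A_{\bs}A_{\bs}^*$. By \eqref{eq:cov}, $C_{\bs}$ acts as $\Delta_1$ on $(V+\R\bd)^\perp$. Its quadratic form at $\by+\beta\bd$, for $\by\in V$ and $r=\<\by,\bz\>$, is
\begin{equation}\label{eq:V}
\cV_q(\by,\beta)=\tilde\Delta_1|\by|^2+\tilde\Delta_2r^2+2a\Delta_2r\beta+a(\Delta_1+a\xi''(1))\beta^2,\qquad \tilde\Delta_j=\Delta_j-a\xi^{(j+1)}.
\end{equation}
This form is positive definite: see \eqref{eq:VJ} for $q>0$, and note $\cV_0=k|\by|^2+k^2\beta^2$. So for $q\le1-\eta$, the operators $C_{\bs}^{\pm1}$ are bounded and Lipschitz in $\bs$, uniformly in $V$ and $n$.

\paragraph{The limiting space.}
Let $\cH_{-1}=\{0\}$ and $\cH_0=\R\bu$. Construct finite-dimensional spaces $\cH_0\subset\cH_1\subset\cdots$ and an isometry $\mathsf S$ that maps $\Sym^{k-1}\cH_j$ onto $\cH_{j+1}\ominus\R\bu$ for every $j$. Let $\cH$ be the completion of their union, and $P_j$ the projection on $\cH_j$. Put
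\[
G(\bz)=\sqrt k\,\mathsf S\bz^{\otimes(k-1)},\qquad L=DG(\bz),\qquad \bb(\bz)=G(\bz)+L^*\bz+h\bu-\mu\bz .
\]
Since $G\perp\bu$ and $\<G(\bz),G(\bz')\>=\xi'(\<\bz,\bz'\>)$, we have, with $q=|\bz|^2$,
\begin{equation}\label{eq:L}
L^*\bu=0,\qquad L^*G=\xi''\bz,\qquad L^*L\bv=\xi''\bv+\xi'''\<\bz,\bv\>\bz .
\end{equation}
For $\bz\in\cH$ with $q<1$ and $m=\<\bz,\bu\>$, define
\begin{equation}\label{eq:Psi}
\Psi(\bz)=F_0(q)+\min_{\by\in\cH,\ \beta\in\R}\Big\{\<\by,\bb(\bz)\>-\mu a\beta+\tfrac12\cV_q(\by,\beta)\Big\},\qquad
\Psi_*(m,x)=\sup_{\<\bz,\bu\>=m}\Psi(\bz).
\end{equation}
To the minimizer $(\by,\beta)$ we attach
\[
\alpha=k\beta,\quad\gamma=r-\beta q,\quad\bg=\Delta_1(\beta\bz-\by),\quad\be=\bz-m\bu-a(L\by+\beta G).
\]
By \eqref{eq:L}, the equations for the minimizer are
\begin{gather}
\mu=\Delta_2r+(\Delta_1+a\xi''(1))\beta,\label{eq:state}\\
\bg=G+h\bu+L^*\be.\label{eq:g}
\end{gather}
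Equation \eqref{eq:state} is the second equation of \eqref{eq:lin}. If $\bz\in\cH_{j-1}$, then $\bb(\bz),\by,\bg\in\cH_j$.

\paragraph{States.}
A \emph{state} is a quadruple $(q,r,\beta,d)$ with $0<q<1$ and $d\ge0$ that satisfies \eqref{eq:state}. Reading $|\by|^2=r^2/q+d$ in \eqref{eq:V}, we set
\begin{gather*}
\Theta=F_0(q)-\tfrac12\cV_q,\qquad\omega=r+a\beta,\qquad\zeta=|\by|^2+a\beta^2-1/\Delta_1,\\
U=\frac{a\sqrt{\xi''}}{1+\kappa}\Big(2\beta+\frac{(k-2)r}q\Big),\qquad\cP=(1-\kappa^2)(1-U^2)-a^2\xi'''d .
\end{gather*}
Every $\bz\ne0$ in the open unit ball defines a state, for which $\Theta=\Psi(\bz)$.

\subsection{Preliminary lemmas}\label{sec:lemmas}

Let $V_0=\R\bu$ and $V_{j+1}=V_j+\operatorname{span}\nabla H(V_j)$. Let $\cF_j$ be generated by $H_{V_0},\dots,H_{V_j}$. The first three lemmas are proved in Section \ref{sec:lemproofs}.

\begin{lemma}\label{lem:krylov}
Fix $j$. Given $\cF_j$, the field $H-H_{V_j}$ is centered Gaussian with covariance \eqref{eq:cov} for $V=V_j$. For large $n$ there is an $\cF_j$-measurable isometry identifying $V_i$ with $\cH_i$, $i\le j+1$, under which $\|H_{V_j}-\<\,\cdot\,,G(P_j\,\cdot\,)\>\|_F\to0$ in probability.
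\end{lemma}

\begin{lemma}\label{lem:KR}
Let $V\subset W$ have bounded dimension, and condition on $H_V$, with $\|H_V\|_\infty\le C$. Put $\bb_{\bs}=\nabla H_V(\bs)+h\bu-\mu\bs$ and
\[
\psi(\bs,\mu)=F_0(q)+\frac12\log\frac{|P_{W^\perp}\bs|^2}{a}-\frac12\<\bb_{\bs},C_{\bs}^{-1}\bb_{\bs}\>.
\]
Let $\cA$ be a Borel set of pairs $(\bs,\mu)$ on which $q\le1-\eta$, $|\mu|\le C$ and $\psi\le s$. Consider a property whose probability given \eqref{eq:critical} is at most $p$ on $\cA$. The expected number of solutions of \eqref{eq:critical} in $\cA$ with this property is at most $\sqrt p\,e^{ns+o(n)}$.
\end{lemma}

For $V=\{0\}$ and $W=\R\bu$ one finds $\psi=S_\star$.

\begin{lemma}\label{lem:hess}
Let $x>x_\infty$. View $V=\cH_j$ and $W=\cH_{j+1}$ as subspaces of $\R^n$, and let $H_V=\<\,\cdot\,,G(P_j\,\cdot\,)\>$. Let $\bs=\bz+\bd$ with $\bz\in\cH_{j-1}$, $\bd\perp W$ and $q\le1-\eta$. For $\bv\in W$ put $\iota(\bv)=(\<\bu,\bv\>,\<\bg,\bv\>,\<\bz,\bv\>)^\sT$ and
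\[
\cS_{\bz}(\bv)=-\chi^{-1}|\bv-\chi LP_j\bv|^2+\<\be,D^2G(\bz)[P_j\bv,P_j\bv]\>+\iota(\bv)^\sT\bB\,\iota(\bv),
\]
where $\bB$ is formed from the $\alpha,\gamma$ attached to $\bz$. Given \eqref{eq:critical}, w.h.p.\ the Hessian is congruent to the direct sum of $\cS_{\bz}+o(1)$ and a matrix $\preceq-cI$. The constant $c>0$ and the norms of the congruence and its inverse are controlled independently of $j$.
\end{lemma}

The next three lemmas are deterministic and are proved in Appendix \ref{app:A}. Put $\bar J=a\xi''(1)/\Delta_1$ and $\nu=(\bar J-1)/(\bar J+1)$. As $q$ runs from $0$ to $1$, $\nu$ decreases from $(k-2)/k$ to $0$.

\begin{lemma}[Stability]\label{lem:stab}
Every state satisfies
\begin{equation}\label{eq:crude}
\Theta\le\Phi(t)+\tfrac12-\tfrac14t^2+\operatorname{artanh}\nu-\tfrac14\nu t^2 .
\end{equation}
If $t\ge2$ and $\Theta\ge0$, then $|U|<1$ and $\cP>0$.
\end{lemma}

The right side of \eqref{eq:crude} is strictly convex in $\nu$ and equals $S_\star(0,x)$ at $q=0$. Its limit as $q\to1$ is nonpositive, and negative if $t>2$. The hypothesis $t\ge 2$ cannot be dropped: for $k=3$, $\mu=r=\beta=0$ and $d=1/(6a^2)$, one has $\cP=-\kappa^2$, although $\Theta>0$ for small $q$.

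\begin{lemma}[Monotonicity]\label{lem:mono}
Let $t\ge2$. If two states with $q_1\le q_2$ have the same $\omega$ and the same $\zeta$, then $\Theta_2\le\max(\Theta_1,0)$.
\end{lemma}

Call an operator $K$ on $\cH$ or $\cH\otimes\R^2$ \emph{causal} if $P_{j+1}K=P_{j+1}KP_j$ for all $j\ge-1$. Here $\R^2$ may carry any inner product. The operators $L$, $LP_j$ and $D^2G(\bz)[\by,\cdot\,]$ are causal.

\begin{lemma}\label{lem:causal}
Let $K$ be causal with $\|K\|\le C$, and suppose that $K$ has norm at most $c<1$ on a closed subspace of codimension at most $4$. Then $\|(I-K)^{-1}\|$ is bounded in terms of $c$ and $C$.
\end{lemma}

For $x>x_\infty$ and $|\bz|\le1$ this applies to $\chi L$ and, if $\bz\in\cH_j$, to $\chi LP_j$. Indeed, by \eqref{eq:L} their norm on $\bz^\perp$ is at most $\chi\sqrt{\xi''(1)}<1$.

\subsection{Proofs of Lemmas \ref{lem:krylov}, \ref{lem:KR} and \ref{lem:hess}}\label{sec:lemproofs}

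\begin{proof}[Proof of Lemma \ref{lem:krylov}]
We use induction, starting from $V_{-1}=\{0\}$. Given $\cF_{j-1}$, the space $V_j$ is fixed, and $H_{V_j}-H_{V_{j-1}}$ and $H-H_{V_j}$ are complementary orthogonal projections of $H-H_{V_{j-1}}$. This gives the first claim. Let $(E_i)$ be an orthonormal basis of $\Sym^{k-1}V_j\ominus\Sym^{k-1}V_{j-1}$. Then $H_{V_j}-H_{V_{j-1}}$ equals $\sum_i\<E_i,\bz^{\otimes(k-1)}\>\<\bg_i,\bd\>$ plus a polynomial on $V_j$ with boundedly many coefficients of order $n^{-1/2}$. The $\bg_i$ are independent centered Gaussian vectors in $V_j^\perp$ with covariance $(k/n)I$. They span $V_{j+1}\ominus V_j$, and their Gram matrix tends to $kI$. Identify their orthonormalization with $(\mathsf SE_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:KR}]
By the Kac--Rice formula \cite[Chapter 6]{AW}, the expectation is at most the integral over $\cA$ of the density of $\nabla X(\bs)$ at $-\bb_{\bs}$, times the conditional expectation of $|\det\mathrm{Hess}|$ on the event in question. The density is
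\[
(n/2\pi\Delta_1)^{n/2}\exp\{-\tfrac n2\<\bb_{\bs},C_{\bs}^{-1}\bb_{\bs}\>+o(n)\}.
\]
By \eqref{eq:cov}, the block of the Hessian on $(W+\R\bu+\R\bs)^\perp$ is $\sqrt{\xi''(1)}\,(\mathrm{GOE}-tI)$ and is independent of $\nabla X(\bs)$. It has bounded codimension, and the norm of the whole Hessian has bounded conditional moments. Bound $\log|\cdot|$ by the Lipschitz function $\log\max(|\cdot|,\eps)$. Interlacing, Wigner's theorem and Gaussian concentration of linear statistics \cite{AGZ} then give, on letting $\eps\to0$,
\[
\E\big[\det(\mathrm{Hess})^2\,\big|\,\eqref{eq:critical}\big]\le\xi''(1)^ne^{2n\Phi(t)+o(n)}.
\]
Apply the Cauchy--Schwarz inequality. The projection on $W$ of the surface measure has density $(2\pi e/n)^{n/2}e^{o(n)}|P_{W^\perp}\bs|^{n-\dim W-2}$. Multiplying the three factors proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hess}]
By homogeneity, $\bs$ is an eigenvector of $\sqrt2\,\nabla^2f(\bs)$ with eigenvalue $(k-1)\mu$. Parametrize the tangent space by projecting $\bd^\perp$ onto it. The Hessian becomes the form
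\[
\<\bv,(\nabla^2H(\bs)-\mu)\bv\>+\theta\<\bu,\bv\>^2-(k-2)\mu\<\bz,\bv\>^2
\]
on $\bd^\perp=W\oplus N$. The $N$-block is $\sqrt{\xi''(1)}\,\mathrm{GOE}-\mu I$. It is $\preceq-cI$ w.h.p., and the normalized trace of its inverse tends to $-\chi$. The off-diagonal block is independent of it. By \eqref{eq:cov} and Gaussian conditioning, the off-diagonal block applied to $\bv\in W$ has i.i.d.\ centered coordinates of variance
\[
n^{-1}\big[\xi''(1)|\bv|^2-\xi''|P_j\bv|^2+(\Delta_3-\Delta_2^2/\Delta_1)\<\bz,\bv\>^2\big].
\]
The $W$-block converges to its mean. Here $\bb_{\bs}=\bb(\bz)-\mu\bd$, so the conditional mean of $X$ is $A_{\bs}^*(\by+\beta\bd)$. This is the polynomial
\[
\bx\mapsto\<\by+\beta\bd,\bx\>\xi'(\<\bs,\bx\>)-\<\by,\bx\>\xi'(\<\bz,\bx\>)-\<L\by+\beta G(\bz),G(P_j\bx)\>\<\bd,\bx\>.
\]
Adding $H_V$, the conditional mean of $\<\bv,\nabla^2H(\bs)\bv\>$ for $\bv\in W$ is
\[
2\<\bv,LP_j\bv\>+\<\be,D^2G[P_j\bv,P_j\bv]\>+(\omega\xi'''(1)-r\xi''')\<\bz,\bv\>^2+2\Delta_2\<\bz,\bv\>\<\by,\bv\>.
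\]
Passing to the Schur complement of the $N$-block adds $\chi$ times the bracket in the variance, up to $o(1)$. The result is $\cS_{\bz}$, by \eqref{eq:L} and the identities $\mu-\chi\xi''(1)=1/\chi$ and $\omega\xi'''(1)-r\xi'''=(k-2)\beta\Delta_2+\gamma\Delta_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:thm1}

The theorem follows from the next proposition. Parts (a) and (b) are proved below, and part (c) in Appendix \ref{app:B}.

\begin{proposition}\label{prop:key}
Let $|m|<1$, $x\ge x_\infty$ and $\eps_0>0$.
\begin{enumerate}
\item[(a)] \emph{Upper bound.} For small $\rho$, w.h.p.\ $\Crt_{n,\star}(m,x;\rho)\le e^{n(\Psi_*^++\eps_0)}$. If $x>x_\infty$, $\Psi_*<0$ and $(m,x)$ is not good, this count is zero w.h.p.
\item[(b)] \emph{Lower bound.} Let $x>x_\infty$, $\bz\in\cH_{j-1}$, $\<\bz,\bu\>=m$ and $\Psi(\bz)>0$. For every $\rho>0$, w.h.p.\ $\Crt_{n,\star}(m,x;\rho)\ge e^{n(\Psi(\bz)-\eps_0)}$. If $\cS_{\bz}\prec0$, the same holds for $\Crt_{n,0}$.
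\item[(c)] \emph{Evaluation.} We have $\Psi_*^+=\Sigma^+$. If $x>x_\infty$ and $\Sigma<0$, then $\Psi_*<0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Since $|f|\le C$ w.h.p., we may take $E$ bounded. Since $S_\star\to-\infty$ as $|m|\to1$, Lemma \ref{lem:KR} shows that w.h.p.\ there are no critical points with $|m|$ near $1$. Covering the rest of $\overline M\times\overline E$ by finitely many neighborhoods, we obtain the upper bound and statement (b) from Proposition \ref{prop:key}(a),(c). The lower bound follows from Proposition \ref{prop:key}(b),(c), since $\Psi$ is continuous and $\bigcup_j\cH_j$ is dense. Finally, $\Psi$ is Lipschitz in $(\bz,x)$ for $q\le1-\eta$ and bounded $x$, while $\Psi\le C(1-q)$ by \eqref{eq:crude}. Hence $\Psi_*^+$ is continuous and tends to $0$ as $|m|\to1$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:key}(a): Upper bound}\label{sec:upper}

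Fix a small $\eta$ with $m^2<1-3\eta$, then a large integer $D$, then a small $\rho$. For a critical point $\bs$ being counted, put $q_j=|P_{V_j}\bs|^2$. We apply Lemma \ref{lem:KR} and Markov's inequality to boundedly many classes of points.

\medskip\noindent\textbf{Case 1: $q_D<1-2\eta$.}
For some $1\le j<D$ we have $q_{j+1}-q_{j-1}\le3/D$. Take $V=V_j$, $W=V_{j+1}$ and $\bz=P_{V_{j-1}}\bs$. Within distance $C_\eta D^{-1/2}$ of $\bs$ lies a unit vector $\bs^\circ=\bz+\bd$ with $\bd\perp W$. By Lemma \ref{lem:krylov}, $\bb_{\bs^\circ}=\bb(\bz)-\mu\bd+o(1)$, so $\psi(\bs^\circ,\mu)=\Psi(\bz)+o(1)$. The Lipschitz constant of $\psi$ here does not depend on $D$. Hence the number of these points is w.h.p.\ at most $e^{n(\Psi_*+\eps_0)}$, which is less than one if $\Psi_*<-\eps_0$.

\medskip\noindent\textbf{Case 2: $q_D\ge1-2\eta$.}
Choose $j$ with $q_j<1-2\eta\le q_{j+1}$. Enlarge $V_{j+1}\ominus V_j$ by one $\cF_j$-measurable direction orthogonal to $V_{j+1}$. As $\bv$ ranges over the unit sphere of this space, $\<\bv,\bs\>^2$ takes every value in $[0,q_{j+1}-q_j]$. So for some $\bv$ in a fixed finite net, the space $V=V_j+\R\bv$ gives $a\in[\eta,3\eta]$. Condition on $\cF_j$ and $H_V$, and take $W=V+\operatorname{span}\nabla H(V)$.

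Put $\bw=P_{W^\perp}\bs$ and $|\bw|^2=a\varsigma^2$. Then $\<\bw,\bb_{\bs}\>=-\mu a\varsigma^2$ and
\[
\<\bw,C_{\bs}\bw\>=\Delta_1a\varsigma^2+\xi''(1)a^2\varsigma^4\le\xi''(1)a^2\varsigma^2(1+\varsigma^2).
\]
By the Cauchy--Schwarz inequality,
\[
\psi\le\frac12\log\bar J+\Big[\Phi(t)+\frac12+\log\varsigma-\frac{t^2\varsigma^2}{2(1+\varsigma^2)}\Big].
\]
The maximum of the bracket over $\varsigma\in(0,1]$ is $0$. It is attained at $\varsigma=1$ if $t\le2$, and at $\varsigma+1/\varsigma=t$ otherwise. Since $\log\bar J=O(\eta)$, there are w.h.p.\ at most $e^{C\eta n}$ such points.

It remains to exclude Case 2 when $x>x_\infty$ and $(m,x)$ is not good. Put $\bz=P_{V_D}\bs$. Since $\nabla H$ is Lipschitz, Lemma \ref{lem:krylov} gives $|\bb(\bz)|\le C\sqrt\eta$ w.h.p. By \eqref{eq:L},
\[
(I-\chi L^*)\big(\bz-\chi(G+h\bu)\big)=-\chi\bb(\bz)-\chi^2\Delta_2\bz .
\]
Lemma \ref{lem:causal} gives $|\bz-\chi(G+h\bu)|\le C\sqrt\eta$, with $C$ independent of $D$. Taking the component along $\bu$ and the norm, we get $m=\chi h$ and $1=\chi^2(k+h^2)$ up to errors $O(\sqrt\eta+\rho)$. This is impossible for small $\eta$ and $\rho$.\qed

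\subsubsection{Proof of Proposition \ref{prop:key}(b): Lower bound}

On the open unit ball of $\cH_{j-1}$, with $m=\<\bz,\bu\>$ allowed to vary, $\det\cS_{\bz}$ is real analytic, and $\cS_0=-I/\chi$. After an arbitrarily small change of $\bz$, we may therefore assume that $\bz\neq0$ and that $\cS_{\bz}$ is nondegenerate. Condition on $\cF_j$, put $V=V_j$ and $W=V_{j+1}$, and replace $H_V$ by its limit from Lemma \ref{lem:krylov}. This error is restored in Step 5. The symbols $q,a,\by,\beta,\omega,\zeta$ refer to the state of $\bz$.

We send $n\to\infty$ first and a smoothing parameter $\eps\to0$ afterwards, and write $o_\eps(1)$ for quantities that vanish in this double limit. Constants $c,C$ do not depend on $\eps$. We write $\approx$ when a difference tends to zero in probability at fixed $\eps$.

\medskip\noindent\textbf{Step 1. The planted measure.}
Let $\cB=\{\bz+\bd:\bd\perp W,\ |\bd|^2=a\}$, with uniform probability measure $\pi_{\cB}$. On $\cB$, equation \eqref{eq:critical} reads $R(\bs)=0$, where $R(\bs)=\bb(\bz)-\mu\bd+\nabla X(\bs)$. Put
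\[
\varphi(\bs)=e^{-n|R(\bs)|^2/2\eps^2},\qquad Z=\int\varphi\,d\pi_{\cB},\qquad\bw(\bs)=-R(\bs)/\eps^2 ,
\]
and let $\hat\P(dX,d\bs)=\varphi(\bs)\,\P(dX)\pi_{\cB}(d\bs)/\E Z$. A Gaussian integral gives
\begin{equation}\label{eq:EZ}
\tfrac1n\log\E Z=\log\eps-\tfrac12\log\Delta_1(q)-\tfrac12\cV_q(\by,\beta)+o_\eps(1).
\end{equation}
Under $\hat\P$, given $\bs$, the vector $\bw=\bw(\bs)$ is Gaussian. Its mean is $(C_{\bs}+\eps^2)^{-1}(\mu\bd-\bb(\bz))=\by+\beta\bd+o_\eps(1)$, and its covariance is $n^{-1}[\eps^{-2}-(C_{\bs}+\eps^2)^{-1}]$. Hence, with deterministic error terms,
\begin{equation}\label{eq:conserved}
\<\bw,\bs\>\approx\omega+o_\eps(1),\qquad|\bw|^2\approx\eps^{-2}+\zeta+o_\eps(1).
\end{equation}

Let $N=(W+\R\bd)^\perp$. Call $\bs\in\cB$ \emph{regular} if the following hold:
\begin{itemize}
\item $|R(\bs)|\le2\eps$ and $\|X\|_\infty\le C$;
\item the Hessian has no eigenvalue in $[-c,c]$, and has as many positive eigenvalues as $\cS_{\bz}$;
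\item the $N$-block of $\nabla^2X(\bs)-\mu$ is $\preceq-cI$, with $|\det|\ge\xi''(1)^{n/2}e^{n(\Phi(t)-\eps)}$.
\end{itemize}
Under $\hat\P$, $X$ is the sum of a field conditioned on \eqref{eq:critical} and of $A_{\bs}^*C_{\bs}^{-1}R(\bs)$, whose norm is $O(\eps)$. By Lemma \ref{lem:hess}, the planted point is regular w.h.p.

Let $\bs$ be regular and $\varrho$ small. Parametrize the points $\bt\in\cB$ within distance $\varrho$ of $\bs$ by $P_N\bt$. The derivative of $\bt\mapsto P_NR(\bt)$ is within $C\varrho$ of the $N$-block. So this map is injective, and its Jacobian is at least $e^{-C\varrho n}$ times that of the block. Change variables, and use $\mathrm{Vol}(\cB)=(2\pi ea/n)^{n/2}e^{o(n)}$ and \eqref{eq:EZ}. This gives
\begin{equation}\label{eq:ball}
\int_{|\bt-\bs|\le\varrho}\varphi\,d\pi_{\cB}\le\E Z\cdot\exp\{-n(\Psi(\bz)-C\varrho-o_\eps(1))\}.
\end{equation}
Steps 2 to 4 prove that
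\begin{equation}\label{eq:goal}
Z\le e^{o_\eps(1)n}\,\E Z\qquad\text{w.h.p.\ under }\hat\P.
\end{equation}

\medskip\noindent\textbf{Step 2. The cluster of the planted point.}
Let $\cY$ be $\sqrt\Lambda\,(\bs,\bw)$ plus an independent standard Gaussian vector in $\R^{2n}$. The \emph{posterior} is the law of $\bs$ given $(X,\cY)$. We write $\mathsf E$ for its expectation and $\bt,\bt',\dots$ for independent samples from it. Each $(X,\cY,\bt)$ has the law of $(X,\cY,\bs)$. So all vectors below have norms with moments bounded uniformly in $n$.

Let $\mathsf C$ be the posterior covariance of $(\bs,\bw)$. In a Gaussian channel, $\frac d{d\Lambda}\hat\E\tr\mathsf C=-\hat\E\tr\mathsf C^2$ \cite{EM}. We can therefore fix $\Lambda\le\sqrt n$ with $\hat\E\tr\mathsf C^2\to0$. Put
\[
\bar\bz=\mathsf E\bt,\quad\bar\by=\mathsf E\bw(\bt),\quad\bar\bd=\bs-\bar\bz,\quad\bar\bw=\bw-\bar\by,\quad s=|\bar\bz|^2\ge q,\quad\bar r=\<\bar\by,\bar\bz\>.
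\]
For every $\bv$ with bounded moments that is independent of $\bs$ given $(X,\cY)$,
\begin{equation}\label{eq:orth}
\<\bar\bd,\bv\>\approx0,\qquad\<\bar\bw,\bv\>\approx0 .
\end{equation}
In particular $|\bar\bd|^2\approx1-s$, $\<\bw,\bs\>\approx\bar r+\<\bar\bw,\bar\bd\>$ and $|\bw|^2\approx|\bar\by|^2+|\bar\bw|^2$. By \eqref{eq:conserved}, $\<\bar\bw,\bar\bd\>\approx(1-s)\bar\beta$ for some function $\bar\beta$ of $(X,\cY)$.

The mutual information of $\bs$ and $\cY$ given $X$ is $O(\sqrt n)$. So, w.h.p., the density of the posterior with respect to $\varphi\,d\pi_{\cB}/Z$ is at most $e^{n^{2/3}}$ outside a set of posterior measure $o(1)$. Hence, for fixed $p$, w.h.p.,
\begin{equation}\label{eq:transfer}
Z^p\le e^{o(n)}\int_{\cA}\varphi^{\otimes p}\,d\pi_{\cB}^{\otimes p}\quad\text{for all }\cA\subset\cB^p\text{ of posterior measure at least }\tfrac12 .
\end{equation}

\medskip\noindent\textbf{Step 3. Conservation laws.}
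In this step the $\Delta_j$ are evaluated at $s$. Given $(\bs,\cY)$, the tensor $X$ is Gaussian on the range of $\Pi$. Minus its log-density has Hessian $O(n)$ and gradient $n(X-\Upsilon_{\bs})$, where
\[
\Upsilon_{\bs}=A_{\bs}^*\big(\bw(\bs)+O(n^{-1/4})\big).
\]
The error term comes from $\cY$ and is $O(n^{-1/4})$ in all moments. Integrating by parts twice, for a smooth vector field $\Xi(X)$ of polynomial growth,
\begin{equation}\label{eq:ibp}
\hat\E\big(n\<X-\Upsilon_{\bs},\Xi\>-\operatorname{div}\Xi\big)^2\le O(n)\,\hat\E\|\Xi\|_F^2+\hat\E\tr\big((\nabla\Xi)^2\big).
\end{equation}
Define the symmetric tensor $\Xi(\bv,\bv')$ by requiring, for every homogeneous polynomial $Q$ of degree $k$,
\begin{equation}\label{eq:Xi}
\<Q,\Xi(\bv,\bv')\>=\<\bv,\nabla Q(\bs)-\nabla Q(\bar\bz)-\nabla^2Q(\bar\bz)\bar\bd\>+\<\bv',\nabla Q(\bs)-\nabla Q(\bar\bz)\>.
\end{equation}
We apply \eqref{eq:ibp} to $\Xi=\Pi\,\Xi(\bv,\bv')$ for the three choices $(\bv,\bv')=(0,\bar\bd)$, $(0,\bar\bw)$ and $(\bar\by,0)$. In each, $\Xi(\bv,\bv')$ is a sum of tensor products with at least two factors from $\{\bar\bd,\bar\bw\}$. By \eqref{eq:orth}, these factors are almost orthogonal to $V$, so $\Pi$ changes the tensor negligibly.

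The derivative in $X$ of the logarithm of the posterior density at $\bt$ is $n(\Upsilon_{\bt}-\mathsf E\Upsilon_{\bt})$. Therefore
\[
\nabla\Xi=n\,\mathsf E[\dot\Xi_{\bt}\otimes\Upsilon_{\bt}]+\mathsf R .
\]
Here $\dot\Xi_{\bt}$ is the derivative of $\Xi$ as $(\bar\bz,\bar\by)$ moves in the direction $(\bt-\bar\bz,\bw(\bt)-\bar\by)$, with $(\bs,\bw)$ fixed. The operator $\mathsf R$ comes from the explicit dependence $\nabla_X\bw(\bt)=-\eps^{-2}A_{\bt}$. It has rank at most $2n$, and its norm has bounded moments.

Every product in $\dot\Xi_{\bt}$ retains a factor $\bar\bd$ or $\bar\bw$. By \eqref{eq:orth}, both $\<\dot\Xi_{\bt},\Upsilon_{\bt}\>$ and $\<\dot\Xi_{\bt},\Upsilon_{\bt'}\>$ tend to zero in all moments. So the right side of \eqref{eq:ibp} is $o(n^2)$, and
\[
\<X,\Xi\>\approx\<\Upsilon_{\bs},\Xi\>+\tfrac1n\tr\mathsf R .
\]
For $\bx,\bx'\in\bz+W^\perp$, \eqref{eq:cov} gives $\frac1n\tr(A_{\bx}A_{\bx'}^*)=\xi'(\<\bx,\bx'\>)-\xi'(q)+O(1/n)$, and this relation can be differentiated. In the three cases, $\frac1n\tr\mathsf R$ is therefore, up to $O(1/n)$, equal to $0$,
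\begin{align*}
-\eps^{-2}\,\mathsf E\big[\xi'(1)-\xi'(\<\bs,\bar\bz\>)-\xi'(\<\bt,\bs\>)+\xi'(\<\bt,\bar\bz\>)\big]&\approx-\Delta_1/\eps^2,\\
\text{and}\quad-\eps^{-2}\,\mathsf E\big[\xi'(\<\bt,\bs\>)-\xi'(\<\bt,\bar\bz\>)-\xi''(\<\bt,\bar\bz\>)\<\bt,\bar\bd\>\big]&\approx0 .
\end{align*}
We evaluate $\<\Upsilon_{\bs},\Xi\>$ by taking $Q(\bx)=\<\bw,\bx\>\xi'(\<\bs,\bx\>)$ in \eqref{eq:Xi}. In the first two cases we evaluate $\<X,\Xi\>$ from $\nabla X(\bs)=\mu\bd-\bb(\bz)-\eps^2\bw$. With $\bar b=(1-s)\bar\beta$, \eqref{eq:orth} yields
\begin{align*}
\mu(1-s)-\eps^2\bar b&\approx\Delta_1\bar b+(\Delta_2\bar r+\xi''(1)\bar b)(1-s),\\
\mu\bar b-\eps^2|\bar\bw|^2&\approx\Delta_1|\bar\bw|^2+(\Delta_2\bar r+\xi''(1)\bar b)\bar b-\Delta_1/\eps^2,\\
\<X,\Xi(\bar\by,0)\>&\approx\tilde\Delta_1|\bar\by|^2+\tilde\Delta_2\bar r^2+\Delta_2\bar r\bar b .
\end{align*}
Both sides of the first relation approximate $\<X,\Xi(0,\bar\bd)\>$.

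Fix $\eta>0$ so small that \eqref{eq:ball} applies with $\varrho=2\sqrt\eta$ and $C\varrho<\Psi(\bz)$. On the event $s\le1-\eta$, the three relations and \eqref{eq:conserved} give
\begin{gather}
\mu\approx\Delta_2\bar r+(\Delta_1+\eps^2+(1-s)\xi''(1))\bar\beta,\qquad\bar r+(1-s)\bar\beta\approx\omega+o_\eps(1),\notag\\
|\bar\by|^2+(1-s)\bar\beta^2-(\Delta_1+\eps^2)^{-1}\approx\zeta+o_\eps(1),\notag\\
\<X,\Xi(\bar\by,\bar\beta\bar\bd)\>\approx\cV_s(\bar\by,\bar\beta).\label{eq:cost}
\end{gather}
The first line is a linear system for $(\bar r,\bar\beta)$ whose determinant has modulus $\Delta_1+(1-s)\xi''(s)+\eps^2\ge c$. So $\bar r$, $\bar\beta$ and $|\bar\by|$ are w.h.p.\ bounded uniformly in $\eps$. Up to $o_\eps(1)$, they form a state at $s\ge q$ with the same $\omega$ and $\zeta$ as $\bz$. Lemma \ref{lem:mono} and compactness give, w.h.p.\ on this event,
\begin{equation}\label{eq:smaller}
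F_0(s)-\tfrac12\cV_s(\bar\by,\bar\beta)\le\Psi(\bz)+o_\eps(1).
\end{equation}

\medskip\noindent\textbf{Step 4. Proof of \eqref{eq:goal}.}
If $s>1-\eta$, then $|\bt-\bs|\le2\sqrt\eta$ w.h.p. In this case \eqref{eq:goal} follows from \eqref{eq:transfer} with $p=1$ and \eqref{eq:ball}.

For $s\le1-\eta$, let $p$ be large. First regard $(\bar\bz,\bar\by,\bar\beta)$ as a deterministic bounded parameter, with $\bar\bz\in\bz+W^\perp$ and $s=|\bar\bz|^2\le1-\eta$. For $(\bt^1,\dots,\bt^p)\in\cB^p$, put $\bd^i=\bt^i-\bar\bz$, and let $\Xi^i$ be the tensor $\Xi(\bar\by,\bar\beta\bd^i)$ formed at $\bt^i$. Let $\cA$ be the set of tuples for which all the numbers
\[
\<\bd^i,\bd^l\>\ (i\ne l),\qquad\<\bd^i,\bar\bz\>,\qquad\<\bd^i,\bar\by\>,\qquad\<X,\Xi^i\>-\cV_s(\bar\by,\bar\beta)
\]
have modulus at most $p^{-2}$. Under $\P$, the expectation of $\int_{\cA}\varphi^{\otimes p}d\pi_{\cB}^{\otimes p}$ is bounded by the product of three factors, each stated up to $e^{np\,o_p(1)}$ with $o_p(1)\to0$ as $p\to\infty$.
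\begin{enumerate}
\item The constraints on $\<\bd^i,\bar\bz\>$ have measure at most $((1-s)/a)^{np/2}$.
\item Given the geometric constraints, $\|\sum_i\Xi^i\|_F^2=p\cV_s+O(1)$. So the constraints on $X$ have probability at most $e^{-np\cV_s/2}$.
\item The components of the $R(\bt^i)$ orthogonal to $W,\bar\bz,\bar\by,\bt^1,\dots,\bt^p$ are centered and independent of the $\<X,\Xi^i\>$. In each coordinate their covariance matrix is $n^{-1}(\xi'(\<\bt^i,\bt^l\>)-\xi'(q))_{i,l}\succeq n^{-1}(\Delta_1(s)-O(1/p))I$. So the weights contribute at most $(\eps^2/\Delta_1(s))^{np/2}$.
\end{enumerate}
By \eqref{eq:EZ}, the product is at most
\begin{equation}\label{eq:multi}
(\E Z)^p\exp\big\{np\big[F_0(s)-\tfrac12\cV_s(\bar\by,\bar\beta)-\Psi(\bz)+o_\eps(1)+o_p(1)\big]\big\}.
\end{equation}
Take a $p^{-3}$-net of the parameters, of size $e^{Cn\log p}$. The density of $X$ under $\hat\P$ with respect to $\P$ is $Z/\E Z\le e^{Cn\log(1/\eps)}$. By Markov's inequality, w.h.p.\ under $\hat\P$, all the integrals indexed by the net are at most \eqref{eq:multi} times $e^{Cn\log(p/\eps)}$.

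Now choose the net point nearest to the random $(\bar\bz,\bar\by,\bar\beta)$. By \eqref{eq:orth} and \eqref{eq:cost}, its set $\cA$ has posterior measure tending to one. Combining \eqref{eq:transfer}, \eqref{eq:smaller} and \eqref{eq:multi}, and taking $p$ large depending on $\eps$, we obtain \eqref{eq:goal}.

\medskip\noindent\textbf{Step 5. Exact critical points.}
Let $\mathcal E$ be the set of $X$ for which the bound in \eqref{eq:goal} holds, $Z\ge e^{-\eps n}\E Z$, and regular points carry at least half of $Z$. Since $\hat\P(Z<e^{-\eps n}\E Z)\le e^{-\eps n}$, we have $\hat\P(\mathcal E)\to1$. By \eqref{eq:goal}, $\P(\mathcal E)\ge e^{-o_\eps(1)n}$.

Fix a small $\varrho$, independent of $\eps$. For a field in $\mathcal E$, \eqref{eq:ball} shows that a maximal $\varrho$-separated set of regular points has at least $\exp\{n(\Psi(\bz)-C\varrho-o_\eps(1))\}$ elements. Since $\sqrt nX$ is standard Gaussian under $\P$, the isoperimetric inequality shows that $X$ is w.h.p.\ within $\|\cdot\|_F$-distance $o_\eps(1)$ of a field in $\mathcal E$. The true $H_V$ is within $o(1)$ of its limit.

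At each of the separated regular points of that field, the true objective thus has Riemannian gradient $o_\eps(1)$ and a Hessian with no eigenvalue in $[-c/2,c/2]$. Its third derivatives are bounded. By the inverse function theorem, there is a critical point of the same index within distance $o_\eps(1)$. For small $\eps$ these critical points are distinct. Their correlation is $m+o_\eps(1)$ and, by homogeneity, their value is $x+o_\eps(1)$. If $\cS_{\bz}\prec0$, they are local maxima.\qed

\subsection{Proof of Theorem \ref{thm:max}}\label{sec:thm2}

If $m=0$, then by \eqref{eq:crude} only $q=0$ attains $\Sigma$. There $\vartheta=0$, and Proposition \ref{prop:key} applies with $\bz=0$. Assume $m\neq0$. With $\varsigma=\chi\sqrt{\xi''}<1$, Lemma \ref{lem:stab} gives
\[
\det\bT=1-(1+\kappa)U\varsigma+\kappa\varsigma^2\ge(1-\varsigma)(1-\kappa\varsigma)>0
\]
for every state with $\Theta\ge0$. Let $\bz\in\cH_{j-1}$ have $\Psi(\bz)\ge\Sigma/2$. By \eqref{eq:L} and \eqref{eq:g},
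\[
L^*\bg=\xi''\bz+O(|\be|),\qquad L^*\bz=a(\alpha\xi''+\gamma\xi''')\bz-\kappa\bg+O(|\be|).
\]
For $\bv\in\cH_{j+1}$ put $\tilde\bv=\bv-\chi LP_j\bv$. By Lemma \ref{lem:causal}, $|\bv|$ and $|\tilde\bv|$ are comparable uniformly in $j$. Also $\iota(\tilde\bv)=\bT\iota(\bv)+O(|\be||\bv|)$. Hence
\begin{equation}\label{eq:schur}
\chi\cS_{\bz}(\bv)=-|\tilde\bv|^2+\chi\,\iota(\tilde\bv)^\sT\bT^{-\sT}\bB\bT^{-1}\iota(\tilde\bv)+O(|\be|)|\tilde\bv|^2 .
\end{equation}
When $(\bu,\bg,\bz)$ has Gram matrix $\bGa$, the middle form has the same nonzero eigenvalues as $\chi\bB\bT^{-1}\bGa\bT^{-\sT}$.

(a) Take the vector $\bz$ of Lemma \ref{lem:fixed}(i) for a maximizing $q$ with $\vartheta<1$, and truncate it to $P_{j-1}\bz$. For large $j$, the truncation has $\Psi$ close to $\Sigma$, and $\cS\prec0$ by \eqref{eq:schur}. Apply Proposition \ref{prop:key}.

(b) We repeat Section \ref{sec:upper}, counting only local maxima. The points of Case 2, and those of Case 1 with $\Psi(\bz)\le\Sigma-\eta'$, have exponent less than $\Sigma$. Consider the remaining points. For small $\eta'$ and $\rho$, Lemma \ref{lem:fixed}(ii) and \eqref{eq:schur} show that $\cS_{\bz}$ has an eigenvalue at least $c>0$, with $c$ independent of $D$. By Lemma \ref{lem:hess}, the conditioned Hessian at $\bs^\circ$ has an eigenvalue at least $c'>0$ w.h.p.

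The conditioned field $X-A_{\bs}^*C_{\bs}^{-1}(\nabla X(\bs)+\bb_{\bs})$ is Lipschitz in $\bs$ when $\|X\|_\infty\le C$. So for large $D$ the same conclusion holds at $\bs$, with $c'/2$. The top eigenvalue is Lipschitz in $X$. By Gaussian concentration, $\bs$ is a local maximum with conditional probability at most $e^{-c''n}$, where $c''$ does not depend on $D$ or $\rho$. Lemma \ref{lem:KR} completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:eval}}

(a) Unconditionally, $(H(\bu),|\nabla H(\bu)|^2)\to(0,k)$ in probability. Put $e_0=(\mu-hm)/k$. Given \eqref{eq:critical}, the mean of $H$ is $\bx\mapsto\<e_0\bs-h(\bu-m\bs),\bx\>\<\bs,\bx\>^{k-1}$. So $H(\bu)$ concentrates at $m^{k-1}(e_0m-h(1-m^2))$. If this is zero, $|\nabla H(\bu)|^2$ concentrates at $k+m^{2k-2}(e_0^2+h^2(1-m^2)-k)$.

Suppose the conditional limit is $(0,k)$. Then $h^2(1-m^2)=km^2$ and $e_0^2=k(1-m^2)$. With $\varsigma=\sqrt{k(k-1)}\,m/h$, this gives $t=\varsigma+1/\varsigma$ and $S_\star=\Phi(t)+\log|\varsigma|-\varsigma^2/2\le0$, contrary to the assumption. Hence a small neighborhood of $(0,k)$ has conditional probability at most $e^{-cn}$, uniformly near $(m,x)$. Apply Lemma \ref{lem:KR} with $V=\{0\}$ and $W=\R\bu$.

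(b) Here $h=\theta m/(k-1)\to0$, so $\Sigma\ge\Psi(m\bu)\to S_\star(0,x)$. By \eqref{eq:crude}, $\Sigma\to S_\star(0,x)$ and every maximizing $q$ tends to $0$. Then $\gamma\to0$, $\bT\to I$ and $\bGa\to\operatorname{diag}(1,0,0)$.\qed

\appendix
\section{Technical lemmas}\label{app:A}

\subsection{Coordinates for states}

Let $J$ be a $\mathrm{Binomial}(k-1,a)$ variable conditioned on $J\ge1$. Then $\P(J=1)=\kappa$ and $\E J=\bar J$. The part of $X$ of degree $j+1$ in $\bd$ has variance $a\Delta_1\P(J=j)/((j+1)n)$. Differentiating along $(r/q)\bz+\beta\bd$ multiplies it by $(k-1-j)r/q+(j+1)\beta$. In terms of the scalars $y=\sqrt{a\Delta_1}\,kr/q$ and $p=\sqrt{a\Delta_1}(\beta-r/q)$, we get
\begin{equation}\label{eq:VJ}
\cV_q=\E\frac{(y+(J+1)p)^2}{J+1}+\tilde\Delta_1d .
\end{equation}
Equation \eqref{eq:state} becomes $y+(\bar J+1)p=t\sqrt{\bar J}$, and $U=\sqrt\kappa(y+2p)/(1+\kappa)$. Put $v=\E\frac1{J+1}-\frac1{\bar J+1}>0$. Eliminating $p$ gives
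\begin{gather}
2\Theta=2\Phi(t)+1-\tfrac12t^2+\log\bar J-\tfrac12\nu t^2-vy^2-\tilde\Delta_1d,\label{eq:Theta}\\
U=\frac{\sqrt\kappa}{1+\kappa}\big(\nu y+t\sqrt{1-\nu^2}\big),\qquad(\bar J-1)p=t\sqrt{\bar J}-\frac{1+\kappa}{\sqrt\kappa}U.\label{eq:U}
\end{gather}
Since $\log\bar J=2\operatorname{artanh}\nu$, \eqref{eq:Theta} implies \eqref{eq:crude}.

At fixed $\mu$, the pair $(q,\omega)$ determines $(r,\beta)$, and $y$ is an increasing affine function of $\omega$. For quantities attached to a state, let a prime denote the derivative in $q$ at fixed $\mu$ and $\omega$, with $d$ any smooth function of $q$, of either sign. Put $B=2\beta+(k-2)r/q$ and $\ell=(k-2)a/q$. Differentiating \eqref{eq:state} and the definitions gives
\[
r'=\beta-\frac{\kappa B}{1+\kappa},\qquad a\beta'=\frac{\kappa B}{1+\kappa},\qquad a(\log\bar J)'=-(1-\kappa),\qquad a(\log\kappa)'=\ell-(1-\kappa).
\]
Also $\zeta'=(|\by|^2)'+\beta^2-2\beta r'-\xi''/\Delta_1^2$. Using $\tilde\Delta_j'=-a\xi^{(j+2)}$ in \eqref{eq:V}, we find
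\[
\cV_q'=\tilde\Delta_1\big((|\by|^2)'+\beta^2-2\beta r'\big)-a\xi'''d-a\xi''B^2\frac{1-\kappa}{1+\kappa}.
\]
Since $\tilde\Delta_1=(1-\kappa)\Delta_1$, these relations yield
\begin{align}
2a\Theta'&=-\cP-a\tilde\Delta_1\zeta',\label{eq:flow}\\
a\Delta_1(d'-\zeta')&=(p-\sqrt\kappa\,U)^2+\kappa(1-U^2)=p^2-2\sqrt\kappa\,Up+\kappa.\label{eq:dflow}
\end{align}

\begin{lemma}\label{lem:cross}
Let $t\ge2$ and $w=\sqrt{\kappa\bar J}$. Then $w<1$ and $w$ increases with $q$. At a point where $U=1$ we have $U'>0$, provided that $k\ge4$, or that $k=3$ and $w\ge2/5$.
\end{lemma}

\begin{proof}
Let $\phi=-\frac{k-2}2\log q$, and let $u$ be uniform on $k-1$ equally spaced points from $-1$ to $1$. Then
\[
g(\phi):=1/w=\E\cosh(u\phi),\qquad\bar J=e^\phi/g,\qquad\kappa=e^{-\phi}/g .
\]
This gives the claims on $w$. Write $\dot g=dg/d\phi$. The derivatives above show that $l:=1-2(1-\kappa)/\ell$ equals $\dot g/g$, so $l<1$. They also give
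\[
\frac{aU'}U=\ell\Big(\frac p{y+2p}-\frac\kappa{1+\kappa}\Big)+\frac{\ell(1-\kappa)}{2(1+\kappa)}-\frac{(1-\kappa)^2}{1+\kappa}.
\]
At $U=1$, by \eqref{eq:U},
\begin{equation}\label{eq:Uprime}
\frac{2(1+\kappa)a}{\ell}\,U'=(1-\kappa)l-\frac{2(1-tw+w^2)}{\bar J-1}\ge(1-\kappa)l-\frac{2(1-w)^2}{\bar J-1}.
\end{equation}
Multiplied by $(\bar J-1)g^2$, the right side equals $2\dot g(\cosh\phi-1)-(2+l)(g-1)^2$. The number $\cosh(u\phi)-1$ is at most $|\sinh(u\phi)|$ and at most $u^2(\cosh\phi-1)$. By the Cauchy--Schwarz inequality,
\[
(g-1)^2\le\E[u\sinh u\phi]\cdot\E\Big[\frac{(\cosh u\phi-1)^2}{u\sinh u\phi};\,u\ne0\Big]\le\dot g\,(\cosh\phi-1)\,\E|u| .
\]
Now $\E|u|$ equals $k/(2k-2)$ for even $k$ and $(k-1)/(2k-4)$ for odd $k$. It is at most $2/3$ for $k\ge4$, and then $U'>0$. For $k=3$ we have $1-\kappa=\bar J-1=l=\sqrt{1-w^2}$. The right side of \eqref{eq:Uprime} is then positive when $(1+w)^3>4(1-w)$, which holds for $w\ge2/5$.
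\end{proof}

\subsection{Proof of Lemma \ref{lem:stab}}

Put $A=(1+\kappa)/(2\sqrt{\kappa(1-\nu^2)})$ and $G_0=2(\operatorname{artanh}\nu-\nu)$. We have $\kappa\le1/\bar J=(1-\nu)/(1+\nu)$. On this range both $A$ and $(1+\kappa)(1-1/A)=1+\kappa-2\sqrt{\kappa(1-\nu^2)}$ decrease in $\kappa$. This and the series of $\operatorname{artanh}$ give
\begin{equation}\label{eq:three}
A-1\ge\frac{\nu^2}{1-\nu^2},\qquad(1+\kappa)\Big(1-\frac1A\Big)\ge\frac{2\nu^2}{1+\nu},\qquad G_0<\frac{2\nu^3}{3(1-\nu^2)} .
\end{equation}
Let $y_*>0$ be the value of $y$ for which $U=1$ when $t=2$. For general $t$ and $y$,
\[
U=\frac t{2A}+\frac y{y_*}\Big(1-\frac1A\Big).
\]

\noindent\textbf{Step 1: $vy_*^2>G_0$.}
Let $\Theta_*(q)=(G_0-vy_*^2)/2$ be the value of $\Theta$ at $t=2$, $d=0$, $U=1$. Suppose $k\ge4$. Then
\[
\frac{d\Theta_*}{dq}=\Theta'-\frac{\partial_\omega\Theta}{\partial_\omega U}\,U' .
\]
Here $\cP=0$, and $\zeta'\le0$ by \eqref{eq:dflow}, so $\Theta'\ge0$ by \eqref{eq:flow}. Moreover $\partial_\omega\Theta<0<\partial_\omega U$, and $U'>0$ by Lemma \ref{lem:cross}. So $\Theta_*$ is strictly increasing. Since $\Theta_*\le G_0/2\to0$ as $q\to1$, we get $\Theta_*<0$.

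For $k=3$ put $\epsilon=1-\kappa=\bar J-1$. Then $\nu=\epsilon/(2+\epsilon)$, $v=\kappa\nu/6$, and
\[
\nu\sqrt\kappa\,y_*=2-\epsilon-\frac{4\sqrt{1-\epsilon^2}}{2+\epsilon}\ge\frac{\epsilon^2}{2+\epsilon}.
\]
Hence $vy_*^2\ge\epsilon^3/(6(2+\epsilon))$, whereas $G_0<\epsilon^3/(6(2+\epsilon)(1+\epsilon))$ by \eqref{eq:three}.

\medskip\noindent\textbf{Step 2.}
Let $t=2(1+\tau)\ge2$, $\Theta\ge0$ and $s=|y|/y_*$. Since $2\Phi(t)+1\le t^2/2$, \eqref{eq:Theta} and Step 1 give $s<1$ and
\[
4\nu\tau+\tilde\Delta_1d\le G_0(1-s^2)\le2G_0(1-s).
\]
By \eqref{eq:three}, $\tau\le(1-s)(A-1)/3$. Therefore $1-|U|\ge\frac23(1-s)(1-1/A)>0$, and
\[
(1+\kappa)(1-U^2)\ge\frac43\cdot\frac{(1-s)\nu^2}{1+\nu}.
\]
The law of $J$ is log-concave, so its hazard rate increases. Hence
\[
\frac{a^2\xi'''}{2\tilde\Delta_1}=\P(J=2\mid J\ge2)\le\frac1{\E[J-1\mid J\ge2]}=\frac{1-\kappa}{\bar J-1}.
\]
Using $\bar J-1=2\nu/(1-\nu)$ and \eqref{eq:three},
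\[
\frac{a^2\xi'''d}{1-\kappa}\le\frac{4G_0(1-s)}{\bar J-1}<\frac43\cdot\frac{(1-s)\nu^2}{1+\nu}.
\]
Thus $\cP>0$.\qed

\subsection{Proof of Lemma \ref{lem:mono}}

We may assume $\Theta_2\ge0$. Join the two states by the curve on which $\omega$ and $\zeta$ are constant. We first show that $d'\ge0$ on it.

Suppose $d'<0$ at some point. By \eqref{eq:dflow}, $|U|>1$ and $Up>0$ there. By \eqref{eq:U}, $U<0$ would force $p>0$. So $U>1$ and $p>0$, and \eqref{eq:U} gives $tw>1$. If $k=3$, then $\nu\le1/3$, and $\Theta_2\ge0$ with \eqref{eq:crude} gives $t^2\le6\log2$. So in that case $w>2/5$ from this point on. By Lemma \ref{lem:cross}, for every $k$, $U$ stays above $1$ up to $q_2$. This contradicts Lemma \ref{lem:stab}.

Thus $d\ge0$ along the curve, which therefore consists of states. By \eqref{eq:flow} and Lemma \ref{lem:stab}, $\Theta'<0$ wherever $\Theta\ge0$. Following the curve backwards from $q_2$ gives $\Theta_1\ge\Theta_2$.\qed

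\subsection{Proof of Lemma \ref{lem:causal}}

The compression $K_j=P_jKP_j$ is nilpotent. Write $K_j=K^0+R$ with $\|K^0\|\le c$, $\|R\|\le C$ and $\operatorname{rank}R\le4$. On the complex disc $|s|\le c^{-1/2}$, the function
\[
g(s)=\det\big(I-s(I-sK^0)^{-1}R\big)=1/\det(I-sK^0)
\]
is analytic, has no zeros, and is bounded by some $C'=C'(c,C)$. Also $g(0)=1$. Harnack's inequality for $\log(C'/|g|)$ bounds $|g(1)|$ from below. The operator $I-(I-K^0)^{-1}R$ is bounded, and at most eight of its singular values differ from $1$. So its inverse is bounded, and hence so is $(I-K_j)^{-1}$, uniformly in $j$. By causality, the solutions of $(I-K_j)\bv_j=P_j\bb$ satisfy $P_j\bv_{j+1}=\bv_j$. They converge to the unique solution of $(I-K)\bv=\bb$.\qed

\section{Derivation of the explicit formula for $\Sigma$}\label{app:B}

\begin{lemma}\label{lem:fixed}
Let $0<|m|<1$ and $x\ge x_\infty$.
\begin{enumerate}
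\item[(i)] Let $q$ be admissible with $F(q)\ge0$. There is $\bz\in\cH$ with $\be=0$ and $\Psi(\bz)=F(q)$, whose $\alpha,\gamma$ solve \eqref{eq:lin}, and for which $(\bu,\bg,\bz)$ has Gram matrix $\bGa$.
\item[(ii)] Suppose $\Psi_*>0$, or $\Psi_*=0$ and $x>x_\infty$. Every maximizing sequence in \eqref{eq:Psi} has a subsequence along which $\be\to0$, while $\alpha$, $\gamma$ and the Gram matrix of $(\bu,\bg,\bz)$ converge to the $\alpha,\gamma,\bGa$ of an admissible $q$ with $F(q)=\Psi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. A fixed point equation.}
Freeze the scalars $a,\alpha,\Delta_1$ and define
\[
\cT(\bz,\bg)=\Big(m\bu+a\alpha G(\bz)-\frac a{\Delta_1}DG(\bz)\bg,\ \ h\bu+G(\bz)\Big).
\]
Since $L\bz=(k-1)G$, the conditions $\be=0$ and \eqref{eq:g} say that $(\bz,\bg)$ is a fixed point of $\cT$. The Gram matrix of $\cT(\bz,\bg)$ is a function $\hat\cT(Q)$ of the Gram matrix $Q$ of $(\bz,\bg)$. With $|\bz|^2=q$ and $\<\bz,\bg\>=-\gamma\Delta_1$, the equation $\hat\cT(Q)=Q$ consists of \eqref{eq:saddle},
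\[
|\bg|^2=\xi'+h^2,\qquad\text{and}\qquad-\gamma\Delta_1=hm+a(\alpha\xi'+\gamma\xi'').
\]
Given \eqref{eq:state}, the last equation is equivalent to the first equation of \eqref{eq:lin}, because $\Delta_1-k\Delta_0=-a\xi'$ and $\Delta_2-k\Delta_1=-\Delta_1-a\xi''$. Admissibility says that in addition $Q\succeq0$, that is, $d\ge0$. Substituting $\by=\beta\bz-\bg/\Delta_1$ in \eqref{eq:V} gives
\[
\cV_q=\frac{|\bg|^2}{\Delta_1}+\Delta_0\alpha^2+2\Delta_1\alpha\gamma+\Delta_2\gamma^2-a\Big(\alpha^2\xi'+2\alpha\gamma\xi''+\gamma^2\xi'''+\frac{\xi''|\bg|^2}{\Delta_1^2}\Big).
\]
So each admissible $q>0$ defines a state with $\Theta=F(q)$. This remains true for $m=0$.

\medskip\noindent\textbf{Step 2. Contraction.}
Put $L_1=D^2G(\bz)[\by,\cdot\,]$. The derivative of $\cT$ is the causal operator
\[
K(\bv,\bv')=\Big(a(L_1+2\beta L)\bv-\frac a{\Delta_1}L\bv',\ \ L\bv\Big).
\]
Let $\by_\perp=\by-(r/q)\bz$. Then $a(L_1+2\beta L)=(1+\kappa)UL/\sqrt{\xi''}+aD^2G[\by_\perp,\cdot\,]$. On $\{\bz,\by\}^\perp$, the maps $L$ and $D^2G[\by_\perp,\cdot\,]$ have orthogonal ranges and multiply squared norms by $\xi''$ and $\xi'''d$. With $\tilde\bv=\kappa\bv'/\sqrt{\xi''}$, define
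\[
\mathfrak p(\bv,\bv')=|\bv|^2-2U\<\bv,\tilde\bv\>+(1+\cP/2)|\tilde\bv|^2 .
\]
For $\bv,\bv'\in\{\bz,\by\}^\perp$, expanding gives
\[
\mathfrak p(\bv,\bv')-\mathfrak p(K(\bv,\bv'))=\cP|\bv|^2+\tfrac12\cP\big(|\tilde\bv|^2-\kappa^2|\bv|^2\big).
\]
Near a state with $\Theta\ge0$, Lemma \ref{lem:stab} thus shows that $\mathfrak p$ is an equivalent squared norm, and that $K$ is a strict contraction for it on such pairs. By Lemma \ref{lem:causal}, $(I-K)^{-1}$ is uniformly bounded there.

\medskip\noindent\textbf{Step 3. Proof of (i).}
Let $Q_*\succeq0$ be the fixed point of $\hat\cT$ given by $q$. For $Q,D\succeq0$, take two mutually orthogonal pairs $(\bz,\bg)$ and $(\bv,\bv')$ with these Gram matrices. The terms of different degree in $\sqrt s$ in $\cT(\bz+\sqrt s\bv,\bg+\sqrt s\bv')$ are orthogonal. So $\hat\cT(Q+sD)$ is a polynomial in $s$ with positive semidefinite coefficients, and its linear coefficient is the Gram matrix of $K(\bv,\bv')$. In particular $\hat\cT$ is monotone, and convex in positive semidefinite directions.

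Iterate $\cT$ from $(0,0)$. The Gram matrices of the iterates are $\preceq Q_*$. Since $P_{j+1}\cT=\cT P_j$, each iterate is a projection of all later ones. So the iterates converge to a fixed point of $\cT$, with Gram matrix $Q_*-D$ for some $D\succeq0$. By convexity,
\[
D=\hat\cT(Q_*)-\hat\cT(Q_*-D)\preceq\frac d{ds}\hat\cT(Q_*+sD)\Big|_{s=0}.
\]
Evaluating $\mathfrak p$ on both sides, Step 2 forces $D=0$. At this fixed point, \eqref{eq:state} and \eqref{eq:g} hold with $\beta=\alpha/k$ and $\by=\beta\bz-\bg/\Delta_1$. So $(\by,\beta)$ is the minimizer in \eqref{eq:Psi}, and $\Psi(\bz)=F(q)$.

\medskip\noindent\textbf{Step 4. Proof of (ii).}
Differentiate \eqref{eq:Psi} with $\by$ and $a\beta$ held fixed, and use \eqref{eq:state}. Modulo $\bu$,
\begin{align*}
\nabla\Psi={}&L\by+L^*\by+L_1^*\bz-(a\xi'''r+\beta\Delta_1+a\beta\xi'')\by\\
&+\Big[\frac{\xi''}{\Delta_1}-\frac1a-a\xi'''|\by|^2-a\xi''''r^2-2a\beta\xi'''r+\beta^2\tilde\Delta_1\Big]\bz .
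\end{align*}
As for \eqref{eq:L}, we have $L_1^*G=\xi'''r\bz$ and $L_1^*L\by=\xi'''r\by+(\xi'''|\by|^2+\xi''''r^2)\bz$. The definition of $\be$ and \eqref{eq:g} then give
\begin{align*}
L_1^*\bz&=L_1^*\be+a\xi'''r\by+a(\xi'''|\by|^2+\xi''''r^2+\beta\xi'''r)\bz,\\
L^*\by&=\beta L^*\be+a\beta\xi''\by+a\beta(\xi'''r+\beta\xi'')\bz-\big(\xi''\bz+(L^*)^2\be\big)/\Delta_1 .
\end{align*}
Substituting and using \eqref{eq:g} once more, we obtain, modulo $\bu$,
\begin{equation}\label{eq:grad}
-a\nabla\Psi=\Big(I-a(L_1+2\beta L)+\frac a{\Delta_1}L^2\Big)^*\be .
\end{equation}

By \eqref{eq:crude}, a maximizing sequence stays in $m^2\le q\le1-\eta$. By Ekeland's variational principle, after changing it by $o(1)$ we may assume that $\nabla\Psi\to0$ modulo $\bu$. Along a subsequence the states converge to a state with $\Theta=\Psi_*\ge0$. By Step 2, we can solve $(I-K)(\bv,\bv')=(\be,0)$ with $|\bv|\le C|\be|$. Since $\be\perp\bu$, also $\bv\perp\bu$. By \eqref{eq:grad},
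\[
|\be|^2=-a\<\nabla\Psi,\bv\>=o(|\be|).
\]
Hence $\be\to0$. The limiting Gram matrix is a fixed point of $\hat\cT$, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(c)]
For $m\ne0$, this follows from the two parts of Lemma \ref{lem:fixed}. For $m=0$ we have $\Psi(0)=F(0)=S_\star(0,x)$. By \eqref{eq:crude}, both $\Psi_*$ and $\Sigma$ then lie between $S_\star(0,x)$ and $\max\{S_\star(0,x),\Phi(t)+\frac12-\frac14t^2\}$, which gives the claim.
\end{proof}

\begin{thebibliography}{BMMN19}

\bibitem[AB\v C13]{ABC} A. Auffinger, G. Ben Arous and J. \v Cern\'y, \emph{Random matrices and complexity of spin glasses}, Comm. Pure Appl. Math. 66 (2013).

\bibitem[ABL21]{ABL} A. Auffinger, G. Ben Arous and Z. Li, \emph{Sharp complexity asymptotics and topological trivialization for the $(p,k)$ spiked tensor model}, arXiv:2106.09768.

\bibitem[AC08]{AC} D. Achlioptas and A. Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, FOCS, 2008.

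\bibitem[AGZ10]{AGZ} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem[AW09]{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem[Bel22]{Bel} D. Belius, \emph{High temperature TAP upper bound for the free energy of mean field spin glasses}, arXiv:2204.00681.

\bibitem[BMMN19]{BMMN} G. Ben Arous, S. Mei, A. Montanari and M. Nica, \emph{The landscape of the spiked tensor model}, Comm. Pure Appl. Math. 72 (2019); arXiv:1711.05424.

\bibitem[Bol19]{Bol} E. Bolthausen, \emph{A Morita type proof of the replica-symmetric formula for SK}, in Statistical Mechanics of Classical and Disordered Systems, Springer, 2019.

\bibitem[BS22]{BS} D. Belius and M. Schmidt, \emph{Complexity of local maxima of given radial derivative for mixed $p$-spin Hamiltonians}, preprint, 2022.

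\bibitem[EM22]{EM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory 68 (2022).

\bibitem[Fri90]{Fri} A. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990).

\bibitem[HS23]{HS} B. Huang and M. Sellke, \emph{A constructive proof of the spherical Parisi formula}, arXiv:2311.15495.

\bibitem[JLM20]{JLM} A. Jagannath, P. Lopatto and L. Miolane, \emph{Statistical thresholds for tensor PCA}, Ann. Appl. Probab. 30 (2020).

\bibitem[Pic23]{Pic} V. Piccolo, \emph{Topological complexity of spiked random polynomials and finite-rank spherical integrals}, arXiv:2312.12323.

\bibitem[Ple82]{Ple} T. Plefka, \emph{Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model}, J. Phys. A 15 (1982).

\bibitem[RBBC19]{RBBC} V. Ros, G. Ben Arous, G. Biroli and C. Cammarota, \emph{Complex energy landscapes in spiked-tensor and simple glassy models: ruggedness, arrangements of local minima and phase transitions}, Phys. Rev. X 9 (2019), 011003.

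\bibitem[RM14]{RM} E. Richard and A. Montanari, \emph{A statistical model for tensor PCA}, NIPS, 2014.

\bibitem[Sub17]{S17} E. Subag, \emph{The complexity of spherical $p$-spin models: a second moment approach}, Ann. Probab. 45 (2017).

\bibitem[Sub24]{S24} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, Duke Math. J. 173 (2024).

\bibitem[Sub26]{S26} E. Subag, \emph{Geometry of spherical spin glasses}, arXiv:2601.15966.

\bibitem[SZ21]{SZ} E. Subag and O. Zeitouni, \emph{Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies}, arXiv:2109.03163.

\end{thebibliography}
\end{document}
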